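\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\LL}{\mathscr L}
\newcommand{\Sch}{\mathscr S}
\newcommand{\M}{\mathcal M}
\newcommand{\bb}{\mathfrak b}
\newcommand{\eps}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator*{\Av}{Av}

\begin{document}

\title[The complete symbol of the linearized Boltzmann operator]
{Complete symbol and spectral asymptotics of the linearized non-cutoff Boltzmann operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lerner, Morimoto, Pravda-Starov and Xu gave a complete symbolic expansion for the linearized non-cutoff Boltzmann operator with Maxwellian molecules, restricted to radial functions. We obtain a complete and explicit expansion of the Weyl symbol of the operator itself, with no symmetry assumption, in every dimension $d\ge2$ and for every kinetic factor $|v-v_*|^\gamma$, $\gamma>-d$. It holds in a Weyl--H\"ormander class whose calculus has a gain in all directions of the phase space. For an angular singularity of order $2s$, we deduce a Weyl law when $\gamma+2s>0$, with a change of regime at $\gamma=2s/d$, and we determine the essential spectrum when $\gamma+2s\le0$.
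\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Boltzmann equation}
The density of a dilute gas solves $\partial_tf+v\cdot\nabla_xf=Q(f,f)$, see \cite{Ce}. The collision operator acts only on the velocity $v\in\R^d$, $d\ge2$, and is given by
\begin{equation}\label{Q}
Q(f_1,f_2)(v)=\int_{\R^d}\int_{\Sp^{d-1}}|v-v_*|^\gamma b(\cos\theta)\big(f_1(v'_*)f_2(v')-f_1(v_*)f_2(v)\big)\,d\sigma\,dv_*,
\end{equation}
\[
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad v'_*=\frac{v+v_*}2-\frac{|v-v_*|}2\sigma,\qquad \cos\theta=\frac{v-v_*}{|v-v_*|}\cdot\sigma .
\]
Throughout, $\gamma>-d$, and $b\ge0$ has been symmetrized so as to vanish for $\theta>\pi/2$. Time plays no further role, and $t$ will denote $\tan(\theta/2)\in(0,1]$. We define two functions of $t$ by
\begin{equation}\label{w}
\bb(t)\,dt=|\Sp^{d-2}|(\sin\theta)^{d-2}b(\cos\theta)\,d\theta,\qquad w(t)=(1+t^2)^{\frac{\gamma+d}2}\bb(t).
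\end{equation}
We assume that $w$ is locally integrable on $(0,1]$ and smooth on some interval $(0,t_0)$, and that it has an expansion at grazing angles: for all integers $K,j\ge0$,
\begin{equation}\label{A}
(t\partial_t)^j\Big(w(t)-\sum_{k<K}w_kt^{-1-2s_k}\Big)=O(t^{-1-2s_K})\quad\text{as }t\to0 .
\end{equation}
Here $s=s_0\in(0,1)$, $s_0>s_1>s_2>\dots\to-\infty$, $w_k\in\R$ and $w_0>0$. In particular $b$ is not integrable on the sphere.

Condition \eqref{A} holds if $(\sin\theta)^{d-2}b(\cos\theta)=\theta^{-1-2s}\varphi_1(\theta)+\varphi_2(\theta)$ near $0$, with $\varphi_1,\varphi_2$ smooth and $\varphi_1(0)>0$. The symmetrized kernel of a repulsive potential $r^{-n}$ in $\R^3$, $n>1$, has this form, with $s=1/n$ and $\gamma=1-4s$. Indeed, the deviation angle is a smooth function of $p^{-n}$ for large values of the reduced impact parameter $p$, and of $p$ for small values, with non-zero derivative in both cases.

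\subsection{The linearized Boltzmann operator}
Let $\mu(v)=(2\pi)^{-d/2}e^{-|v|^2/2}$. The linearized operator is $\LL=\LL_1+\LL_2$, where
\[
\LL_1f=-\mu^{-1/2}Q(\mu,\mu^{1/2}f),\qquad \LL_2f=-\mu^{-1/2}Q(\mu^{1/2}f,\mu).
\]
As usual, the singular integrals are the limits of those in which $b$ is cut off to $t>\eps$. The cutoff versions of $\LL$ are symmetric and non-negative on $\Sch(\R^d)\subset L^2(\R^d)$, see \cite{Ce}, and hence so is $\LL$.

The pseudodifferential study of $\LL$ goes back to Pao \cite{Pao} (see also \cite{Kl}) and Alexandre \cite{Al}. A complete expansion was obtained by Lerner, Morimoto, Pravda-Starov and Xu \cite[Theorems 2.4 and 2.8]{LMPX1}, for the Kac model and for the radial Boltzmann operator. Take $\gamma=0$ and
\begin{equation}\label{model}
\bb(t)\,dt=\frac{\cos(\theta/4)}{\sin^{1+2s}(\theta/4)}\,d\theta .
\end{equation}
They proved that $\LL$ then agrees \emph{on radial functions} with an operator whose Weyl symbol has the expansion
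\begin{equation}\label{old}
c_0\Big(1+|\xi|^2+\frac{|v|^2}4\Big)^s-d_0+\sum_{k\ge1}c_k\Big(1+|\xi|^2+\frac{|v|^2}4\Big)^{s-k},
\end{equation}
with $c_0=2^{1+s}\Gamma(1-s)/s$ and $d_0=2/(s\sin^{2s}\frac\pi8)$.

Without radial symmetry the operator is anisotropic, and the known descriptions are accurate up to multiplicative constants. Sharp coercive estimates were proved in \cite{AMUXY,GS}. For $d=3$ and $\gamma=0$, it was shown in \cite{LMPX2} that $\LL$ is the $s$-th power of the linearized Landau operator times a positive bounded isomorphism. For general $\gamma$, set $\jp v=(1+|v|^2)^{1/2}$ and
\begin{equation}\label{Lambda}
\Lambda=\big(1+|v|^2+|\xi|^2+|v\wedge\xi|^2\big)^{1/2},\qquad v\wedge\xi=(v_i\xi_j-v_j\xi_i)_{i<j}.
\end{equation}
Alexandre, H\'erau and Li \cite[Proposition 1.4]{AHL} proved in dimension $3$ that $\LL=a^w+\mathcal K$, where\footnote{We write $a\approx b$ if $C^{-1}b\le a\le Cb$ for some constant $C>0$.} $a\approx\jp v^\gamma\Lambda^{2s}$, all the derivatives of $a$ are $O(a)$, and
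\[
\|\mathcal Kf\|\le\eps\|a^wf\|+C_\eps\|\jp v^{\gamma+2s}f\|\qquad\text{for every }\eps>0 .
\]
This symbol class has no gain, and the bound on $\mathcal K$ is as large as the main term where $\Lambda\approx\jp v$. To our knowledge this is still the most precise description for general $\gamma$. It is the one used, for instance, in \cite{De,DS}.

In this paper we extend the expansion theorem of \cite{LMPX1} to the whole operator $\LL$, for all $\gamma>-d$ and all kernels satisfying \eqref{A}. We construct a metric for which $\jp v^\gamma\Lambda^{2s}$ is an admissible weight and the calculus has a gain. We then expand the symbol of $\LL$ modulo $\Sch(\R^{2d})$, with explicit terms and coefficients, and draw the spectral consequences.

Several ingredients come from earlier work. Carleman's variables were used to compute symbols in \cite{Al,AHL}, and the Gaussian factors that we meet are those of the Hilbert--Grad kernels \cite{Gr}. Our change of frequency variable expresses the geometry of the lifted paraboloid of Gressman and Strain \cite{GS}. It is a smooth version of the change of variables of Imbert and Silvestre \cite{IS}. The Mellin transform and the Tauberian method for resolvents are classical tools.

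\section{Main results}

\subsection{Main results for the Weyl symbol}
We use the Weyl quantization, normalized as in Section~\ref{s:weyl}. Let $\Av_{\omega\perp u}$ denote the mean over the unit sphere of the hyperplane $u^\perp$. We need the normalized Bessel function
\[
J(r)=\sum_{n\ge0}\frac{(-r^2/4)^n}{n!\,(\frac{d-1}2)_n},\qquad\text{for which}\quad \Av_{\omega\perp u}e^{ir|u|\omega\cdot\xi}=J(r|u\wedge\xi|),\quad r\in\mathbb C,
\]
and the entire function
\begin{equation}\label{E}
E(v,h)=\Av_{\omega\perp h}\mu(v+|h|\omega)=\mu(v)e^{-|h|^2/2}J(i|v\wedge h|)=\sum_{n\ge0}E_n(v,h).
\end{equation}
Here $(c)_n=c(c+1)\cdots(c+n-1)$, and $E_n$ is the part of $E$ that is homogeneous of degree $2n$ in $h$. For $t\ge0$ we set
\begin{align}
G_t(v,\xi)&=\int_{\R^d}|u|^\gamma\mu(v+u)\,e^{-t^2|u|^2/8}J(t|u\wedge\xi|)\,du,\label{G}\\
H_t(v,\xi)&=\int_{\R^d}e^{ih\cdot\xi}|h|^\gamma e^{-|h|^2/8}E(v,th)\,dh .\label{H}
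\end{align}
Note that $G_0=\nu(v):=\int|u|^\gamma\mu(v+u)\,du$. The two parts of the operator have exact symbols.

\begin{theorem}\label{t:exact}
We have $\LL_1=l_1^w$ and $\LL_2=l_2^w$, with the real-valued symbols
\[
l_1=\int_0^1\big(\bb(t)G_0-w(t)G_t\big)\,dt,\qquad l_2=\int_0^1\big(\bb(t)H_0-w(t)H_t\big)\,dt .
\]
\end{theorem}

To define the symbol classes, we introduce the frequency variable
\begin{equation}\label{T}
\eta=T_v\xi,\qquad T_v=I-\frac{v\otimes v}{\jp v(1+\jp v)} .
\end{equation}
The symmetric matrix $T_v$ is the identity on $v^\perp$ and divides $v$ by $\jp v$. Thus $\det T_v=\jp v^{-1}$ and $\Lambda=\jp v\jp\eta$. For $\zeta\in\R$, let $\Sigma^\zeta$ be the space of functions $a(v,\xi)=A(v,T_v\xi)$, with $A$ smooth and
\begin{equation}\label{Sigma}
|\partial_v^\alpha\partial_\eta^\beta A(v,\eta)|\le C_{\alpha\beta}\jp v^{\gamma+2\zeta-|\alpha|}\jp\eta^{2\zeta-|\beta|}\qquad\text{for all }\alpha,\beta .
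\end{equation}
These spaces increase with $\zeta$, and their intersection is $\Sch(\R^{2d})$. They fit into the Weyl--H\"ormander calculus.

\begin{proposition}\label{p:metric}
The metric
\[
g=\frac{|dv|^2}{\jp v}+\frac{\jp v\,|d\xi|^2}{\Lambda^2}+\frac{|d(v\wedge\xi)|^2}{\Lambda^2}
\]
on $\R^{2d}$ is slowly varying and temperate, and $g\le C\jp v\Lambda^{-2}g^\sigma$. All real powers of $\jp v$ and $\Lambda$ are admissible weights, and $\Sigma^\zeta\subset S(\jp v^\gamma\Lambda^{2\zeta},g)$.
\end{proposition}

Each order of the composition formula therefore gains a factor $\jp v^{1/2}\Lambda^{-1}\le\Lambda^{-1/2}$, which tends to zero at infinity.

We now describe the terms of the expansion. For $0<\re z<1$, let
\begin{equation}\label{P}
\begin{split}
P_z(v,\xi)&=\int_0^\infty(G_0-G_t)\,\frac{dt}{t^{1+2z}}\\
&=-\frac{\Gamma(-z)}{2\cdot8^z}\int_{\R^d}|u|^{\gamma+2z}\,{}_1F_1\Big(-z;\frac{d-1}2;-\frac{2|u\wedge\xi|^2}{|u|^2}\Big)\mu(v+u)\,du .
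\end{split}
\end{equation}
The second expression, in which ${}_1F_1$ is Kummer's function, comes from integrating the series of $J$ term by term. We also set, for $n\ge0$,
\[
z_n=-\frac{\gamma+d}2-n,\qquad e_n(v,\xi)=\int_{\R^d}e^{ih\cdot\xi}|h|^\gamma e^{-|h|^2/8}E_n(v,h)\,dh .
\]
The kernel $b$ enters through
\[
\M(z)=\int_0^1w(t)t^{2z}\,dt\quad(\re z>s),\qquad c_b=\int_0^1\big(w(t)-\bb(t)\big)\,dt .
\]
We shall see that $P_z$ extends meromorphically to $\re z<1$, with at most simple poles, located in $\mathcal Z=\{0,z_0,z_1,\dots\}$. Likewise $\M$ extends to $\mathbb C$, with at most simple poles, located at the $s_k$. \emph{By the value of such a function at a pole we mean the constant term of its Laurent series.}

Finally, for $a,\ell\ge0$, let
\begin{equation}\label{Psi}
\Psi(a,\ell)=\int_0^\infty\big(1-e^{-t^2a^2/8}J(t\ell)\big)\frac{dt}{t^{1+2s}} .
\end{equation}
This function is continuous, homogeneous of degree $2s$, and positive away from the origin. For $a>0$ it equals $\frac{\Gamma(1-s)}{2s\,8^s}a^{2s}\,{}_1F_1(-s;\frac{d-1}2;-2\ell^2/a^2)$.

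\begin{theorem}\label{t:main}
Let $d\ge2$ and $\gamma>-d$, and assume \eqref{A}. The Weyl symbol $l=l_1+l_2$ of $\LL$ belongs to $\Sigma^s$. For every $N>0$,
\begin{equation}\label{main}
l\equiv\sum_{s_k\ge-N}w_kP_{s_k}-d_0\,\nu-\sum_{z_n\ge-N}\delta_ne_n\mod\Sigma^{-N},
\end{equation}
where
\[
d_0=c_b-\M(0),\qquad\delta_0=c_b+\M(z_0),\qquad\delta_n=\M(n)+\M(z_n)\quad(n\ge1).
\]
Here $\nu\in\Sigma^0$ and $e_n\in\Sigma^{z_n}$. We have $P_{s_k}\in\Sigma^{s_k}$ if $s_k\notin\mathcal Z$, and $P_{s_k}\in\Sigma^{s_k+\eps}$ for every $\eps>0$ otherwise. The principal term is elliptic:
\begin{equation}\label{ell}
P_s\approx\jp v^\gamma\Lambda^{2s},\qquad l-w_0P_s\in\Sigma^{s'}\quad\text{for some }s'<s .
\end{equation}
As $|v|\to\infty$, uniformly in $\xi\in\R^d$,
\begin{equation}\label{far}
l(v,\xi)=(w_0+o(1))\,|v|^\gamma\,\Psi\big(\sqrt{|v|^2+4|\xi|^2},\,|v\wedge\xi|\big).
\end{equation}
\end{theorem}

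Let us compare this with \eqref{old}. When $\gamma=0$, we have $\nu=1$ and $e_n\in\Sch(\R^{2d})$, so the last sum in \eqref{main} can be dropped. For the kernel \eqref{model}, $s_k=s-k$ and $w_0=2^{2+2s}$. The constant $-d_0$ is then the Hadamard finite part of $\int_0^1\bb$, so that $d_0=2/(s\sin^{2s}\frac\pi8)$, as in \eqref{old}. On the set $v\wedge\xi=0$, which corresponds to radial functions, the right-hand side of \eqref{far} becomes $(c_0+o(1))(|\xi|^2+|v|^2/4)^s$, with the same constant $c_0$. The last sum in \eqref{main} has no counterpart in \eqref{old}. It is produced by the singularity of $|v-v_*|^\gamma$ at $v=v_*$.

Formula \eqref{far} also sharpens the comparison with the Landau operator. For $d=3$ and $\gamma=0$, the Landau symbol is $\frac12a^2+\ell^2$ up to bounded terms \cite{LMPX2}, where $a^2=|v|^2+4|\xi|^2$ and $\ell=|v\wedge\xi|$. The quotient $\Psi(a,\ell)/(\frac12a^2+\ell^2)^s$ equals $\frac{\Gamma(1-s)}{2s\,4^s}$ at $\ell=0$, and this number divided by $\Gamma(1+s)$ at $a=0$. So $l$ is not asymptotic to any multiple of the $s$-th power of the Landau symbol.

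\subsection{Main results for the spectrum}
For $\eta=(\eta_1,\eta')\in\R\times\R^{d-1}$ and $(v,\xi)\in\R^{2d}$, we set
\[
\Pi(\eta)=\Psi\Big(\sqrt{1+4\eta_1^2},|\eta'|\Big),\qquad p_\infty(v,\xi)=\Psi(0,1)\int_{\R^d}|u|^\gamma|u\wedge\xi|^{2s}\mu(v+u)\,du .
\]

\begin{theorem}\label{t:spec}
Under the assumptions of Theorem~\ref{t:main}, $\LL$ is essentially self-adjoint on $\Sch(\R^d)$.

\emph{(i)} If $\gamma+2s>0$, its spectrum is discrete. The number $\mathcal N(\lambda)$ of eigenvalues not exceeding $\lambda$, counted with multiplicity, satisfies as $\lambda\to\infty$
\[
\mathcal N(\lambda)\sim\frac1{(2\pi)^d}\vol\{w_0P_s\le\lambda\}\sim\frac1{(2\pi)^d}
\begin{cases}
C_+\,(\lambda/w_0)^{\frac d{2s}}&\text{if }\gamma>2s/d,\\
C_0\,(\lambda/w_0)^{\frac d{2s}}\log\lambda&\text{if }\gamma=2s/d,\\
C_-\,(\lambda/w_0)^{\frac{d+1}{\gamma+2s}}&\text{if }\gamma<2s/d.
\end{cases}
\]
The constants, finite and positive in the corresponding cases, are $C_+=\vol\{p_\infty\le1\}$ and
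\[
C_0=\frac{|\Sp^{d-1}|}{2s(d+1)}\int_{\Sp^{d-1}}\Psi(2|\omega_1|,|\omega'|)^{-\frac d{2s}}d\omega,\qquad
C_-=\frac{|\Sp^{d-1}|}{d+1}\int_{\R^d}\Pi(\eta)^{-\frac{d+1}{\gamma+2s}}d\eta .
\]

\emph{(ii)} If $\gamma+2s\le0$, its essential spectrum is $[\lambda_*,\infty)$, where
\[
\lambda_*=\frac{w_0\,\Gamma(1-s)}{2s\,8^s}\quad\text{if }\gamma+2s=0,\qquad\lambda_*=0\quad\text{if }\gamma+2s<0 .
\]
\end{theorem}

It was known that $\LL$ has a spectral gap exactly when $\gamma+2s\ge0$, see \cite{MS,GS}. For $\gamma=0$ the eigenvalues are explicit \cite{WU}, and for $d=3$ their size was determined up to constants in \cite{LMPX2}. We know of no earlier asymptotic formula for $\mathcal N$ when $\gamma\ne0$, nor of an earlier computation of $\lambda_*$ in the critical case. For the potentials $r^{-n}$ in $\R^3$, the spectrum is discrete exactly when $n>2$, and the regime in (i) changes at $n=14/3$.

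The paper is organized as follows. Section~\ref{s:carl} contains the computation of the symbols. The operators $\LL_1$ and $\LL_2$ are expanded in Sections~\ref{s:L1} and~\ref{s:L2}, and the spectrum is studied in Section~\ref{s:spec}. The appendix contains three lemmas on integrals and the proof of Proposition~\ref{p:metric}.

\section{Proof of the results}

\subsection{The Carleman formula}\label{s:carl}
Write $v_*-v=\rho k$ and $\sigma=-k\cos\theta+n\sin\theta$, where $\rho>0$ and $(k,n)$ is an orthonormal pair. Then
\[
v'-v=\rho\sin\tfrac\theta2\,\big(k\sin\tfrac\theta2+n\cos\tfrac\theta2\big),\qquad
v'_*-v=\rho\cos\tfrac\theta2\,\big(k\cos\tfrac\theta2-n\sin\tfrac\theta2\big).
\]
The two vectors in brackets form an orthonormal pair. For fixed $\theta$, the map sending $(k,n)$ to this pair commutes with $O(d)$, so it preserves the invariant measure on orthonormal pairs. Taking $u=v'_*-v$ as a variable, so that $\rho=|u|\sqrt{1+t^2}$, we get for $F\ge0$
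\begin{equation}\label{carl}
\iint|v-v_*|^\gamma b(\cos\theta)F(v'-v,v'_*-v)\,d\sigma\,dv_*=\int_0^1w(t)\int_{\R^d}|u|^\gamma\Av_{\omega\perp u}F(t|u|\omega,u)\,du\,dt .
\end{equation}
The invariant measure is also unchanged when the two vectors of a pair are exchanged. In polar coordinates, \eqref{G} therefore reads
\begin{equation}\label{swap}
G_t(v,\xi)=\int_{\Sp^{d-1}}\int_0^\infty a^{\gamma+d-1}E(v,a\omega)\,e^{-t^2a^2/8}\cos(ta\,\omega\cdot\xi)\,da\,d\omega .
\end{equation}
In particular, $G_t=t^{-\gamma-d}H_{1/t}$ for $t>0$.

\begin{lemma}\label{l:S}
The function $S_t(v,h)=e^{-|h|^2/8}E(v,th)$ is a smooth even function of $t\in\R$ with values in $\Sch(\R^{2d})$. In particular, its Taylor coefficients $e^{-|h|^2/8}E_n(v,h)$ belong to $\Sch(\R^{2d})$.
\end{lemma}

\begin{proof}
By its power series, the $k$-th derivative of $x\mapsto J(i\sqrt x)$ is bounded on $x\ge0$ by $C_kJ(i\sqrt x)\le C_ke^{\sqrt x}$. For bounded $t$, each derivative of $S_t$ in $(t,v,h)$ is thus bounded by a polynomial times
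\[
\exp\big(-\tfrac18|h|^2-\tfrac12(|v|-|t||h|)^2\big)\le e^{-c(|v|^2+|h|^2)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:exact}]
First cut $b$ off to $t>\eps$. For $u\perp h$, expanding the squares gives
\begin{equation}\label{gauss}
\mu^{-1/2}\big(v-\tfrac h2\big)\,\mu\big(v-\tfrac h2+u\big)\,\mu^{1/2}\big(v+\tfrac h2\big)=\mu(v+u)\,e^{-|h|^2/8}.
\end{equation}
Let $f,\varphi\in\Sch(\R^d)$. Apply \eqref{carl} to the gain term $\mu^{-1/2}(v)\mu(v'_*)(\mu^{1/2}f)(v')$ of $-\LL_1f$, and integrate against $\overline{\varphi(v)}$. Replace $v$ by $v-h/2$, where $h=t|u|\omega$. By \eqref{gauss}, the result is the absolutely convergent integral
\[
\int_\eps^1w(t)\iint|u|^\gamma\mu(v+u)e^{-t^2|u|^2/8}\Av_{\omega\perp u}f\big(v+\tfrac h2\big)\overline{\varphi\big(v-\tfrac h2\big)}\,du\,dv\,dt .
\]
By \eqref{wig}, this gain term has the symbol $\int_\eps^1wG_t\,dt$. The loss term is the multiplication by $\nu\int_\eps^1\bb\,dt$.

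In the gain term of $-\LL_2f$, the function $f$ is evaluated at $v+u$. We replace $v$ by $v-u/2$ and use \eqref{gauss} with $u$ and $h$ exchanged. This gives the symbol $\int_\eps^1wH_t\,dt$. The loss term has the symbol $H_0\int_\eps^1\bb\,dt$, because $\mu^{1/2}(v-\frac h2)\mu^{1/2}(v+\frac h2)=\mu(v)e^{-|h|^2/8}$.

It remains to remove the cutoff. We have $0\le w-\bb\le Ct^2w$, and $t^2w$ is integrable. Moreover $0\le G_0-G_t\le Ct^2\jp v^{\gamma+2}\jp\xi^2$, and $|H_0-H_t|\le Ct^2$ by Lemma~\ref{l:S}. The symbols therefore converge in $\Sch'(\R^{2d})$ as $\eps\to0$. They are real because $E$ is real and even in $h$.
\end{proof}

\subsection{Study of the linearized operator $\LL_1$}\label{s:L1}
We begin with the family $P_z$. For $\omega\in\Sp^{d-1}$ and $h\ne0$, set
\[
A_z(v,\omega)=\int_0^\infty a^{\gamma+d-1+2z}E(v,a\omega)\,da,\qquad K_z(v,h)=|h|^{-d-2z}e^{-|h|^2/8}A_z\Big(v,\frac h{|h|}\Big),
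\]
\[
\nu_z(v)=\int_{\Sp^{d-1}}A_z(v,\omega)\,d\omega=\int_{\R^d}|u|^{\gamma+2z}\mu(v+u)\,du .
\]
Taylor's formula at $a=0$ shows that $A_z$ extends meromorphically to $\mathbb C$. Its poles are simple and lie among the $z_n$, and the residue at $z_n$ is $\frac12E_n(v,\omega)$.

Insert \eqref{swap} in \eqref{P} and substitute $r=ta$. For $0<\re z<1$ we have $\int_0^\infty r^{-1-2z}(1-e^{-r^2/8})\,dr=-\frac12\Gamma(-z)8^{-z}$, so we obtain
\begin{equation}\label{P1}
P_z(v,\xi)=-\frac{\Gamma(-z)}{2\cdot8^z}\,\nu_z(v)+\int_{\R^d}(1-\cos h\cdot\xi)\,K_z(v,h)\,dh .
\end{equation}
This formula continues $P_z$ meromorphically to $\re z<1$. For $\re z<0$ we have $\int_0^\infty r^{-1-2z}e^{-r^2/8}dr=\frac12\Gamma(-z)8^{-z}$, and therefore
\begin{equation}\label{P2}
P_z(v,\xi)=-\int_{\R^d}e^{ih\cdot\xi}K_z(v,h)\,dh\qquad(\re z<0).
\end{equation}
The poles of $P_z$ are thus simple and lie in $\mathcal Z$, with
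\begin{equation}\label{res}
\operatorname*{Res}_{z=0}P_z=\tfrac12\nu,\qquad\operatorname*{Res}_{z=z_n}P_z=-\tfrac12e_n .
\end{equation}

For large $|v|$, the kernel $K_z(v,\cdot)$ concentrates near the hyperplane $v^\perp$. The next lemma, which is the key estimate, shows that the substitution $h=T_vy$ removes this degeneracy together with all its derivatives.

\begin{lemma}\label{l:ker}
Let $\mathcal K_z(v,y)=\jp v^{-1}K_z(v,T_vy)$. Let $\re z$ stay bounded, and let $z$ stay at a positive distance from the points $z_n$. For all $\alpha,\beta,N$ there are $C,M$ such that
\[
|\partial_v^\alpha\partial_y^\beta\mathcal K_z(v,y)|\le C\jp z^M\jp v^{\gamma+2\re z-|\alpha|}\,|y|^{-d-2\re z-|\beta|}\jp y^{-N}.
\]
Moreover $\mathcal K_s>0$, and $\mathcal K_s(v,y)\ge c\jp v^{\gamma+2s}|y|^{-d-2s}$ when $|y|\le1$ and $|v\cdot y|\le\frac12|v||y|$.
\end{lemma}

\begin{proof}
Let $R=R_{\gamma+1+2z}$ be the function of Lemma~\ref{l:conv} in dimension $d-1$. By \eqref{E} and analytic continuation,
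\[
A_z(v,\omega)=\frac1{|\Sp^{d-2}|}\int_{\omega^\perp}|u|^{\gamma+1+2z}\mu(v+u)\,du=C_d\,e^{-(v\cdot\omega)^2/2}R\big(|v|^2-(v\cdot\omega)^2\big).
\]
Set
\[
q=1-\frac{(v\cdot y)^2}{\jp v^2|y|^2}\in[\jp v^{-2},1],\qquad\varrho=\jp v^2-\frac1q\ge0 .
\]
For $h=T_vy$ and $\omega=h/|h|$ we have $|h|^2=q|y|^2$ and $v\cdot h=v\cdot y/\jp v$. Hence $(v\cdot\omega)^2=q^{-1}-1$, and
\begin{equation}\label{K}
\mathcal K_z(v,y)=C'_d\,\jp v^{-1}|y|^{-d-2z}\cdot q^{-\frac d2-z}e^{-\frac1{2q}}\cdot e^{-q|y|^2/8}\cdot R(\varrho).
\end{equation}
Since $\jp v^2=\varrho+q^{-1}$ and $q\le1$, we also have
\begin{equation}\label{rho}
q\jp v^2\le1+\varrho\le\jp v^2 .
\end{equation}

Let $D$ be a product of $k\ge0$ vector fields taken among the $\jp v\partial_{v_i}$ and the $|y|\partial_{y_i}$. As $q$ is a polynomial in $v/\jp v$ and $y/|y|$, we have $Dq=O(1)$. Consequently $|D\varrho|\le Cq^{-k-1}\jp v^2$. The chain rule, Lemma~\ref{l:conv} and \eqref{rho} now give, for some $M$,
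\begin{align*}
|D\,R(\varrho)|&\le C\jp z^Mq^{-M}\jp v^{\gamma+1+2\re z},\\
|D\,e^{-q|y|^2/8}|&\le C\jp y^{2k}e^{-q|y|^2/8}\le Cq^{-M}\jp y^{-N}.
\end{align*}
The factor $e^{-1/(2q)}$ absorbs these negative powers of $q$, because for every $M'$
\[
\big|D\big(q^{-\frac d2-z}e^{-\frac1{2q}}\big)\big|\le C\jp z^kq^{M'} .
\]
Leibniz's formula applied to \eqref{K} gives the upper bounds.

For $z=s$, Lemma~\ref{l:conv} gives $R(\varrho)\approx(1+\varrho)^{(\gamma+1+2s)/2}$. If $|v\cdot y|\le\frac12|v||y|$, then $q\ge3/4$, and the lower bound follows from \eqref{K} and \eqref{rho}.
\end{proof}

\begin{lemma}\label{l:P}
Let $\zeta_0\le\zeta<1$ with $\zeta\ne0$, and let $\delta>0$. If $\zeta_0\le\re z\le\zeta$ and $\operatorname{dist}(z,\mathcal Z)\ge\delta$, then $P_z\in\Sigma^\zeta$, and each of its seminorms is bounded by some $C\jp z^M$. Moreover $P_s\approx\jp v^\gamma\Lambda^{2s}$.
\end{lemma}

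\begin{proof}
The substitution $h=T_vy$ turns $h\cdot\xi$ into $y\cdot\eta$, and $K_z\,dh$ into $\mathcal K_z\,dy$. By Lemma~\ref{l:ker}, the function $\jp v^{|\alpha|-\gamma-2\zeta}\partial_v^\alpha\mathcal K_z(v,\cdot)$ satisfies the assumption of Lemma~\ref{l:four} with $\kappa=2\zeta$. The constants are uniform in $v$ and polynomial in $z$.

If $\zeta<0$, the claim follows from \eqref{P2}. If $\zeta>0$, we use \eqref{P1}. Its first term is covered by Lemma~\ref{l:conv} in dimension $d$, since $\Gamma(-z)$ is bounded in the region considered.

For $z=s$, both terms in \eqref{P1} are non-negative, and the first is $\approx\jp v^{\gamma+2s}$. For $|\eta|\ge1$, restrict the integral in the second to $|y|\le1/|\eta|$ and $|v\cdot y|\le\frac12|v||y|$. There $1-\cos y\cdot\eta\ge\frac14(y\cdot\eta)^2$, so Lemma~\ref{l:ker} bounds this term from below by $c\jp v^{\gamma+2s}|\eta|^{2s}$.
\end{proof}

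In particular $P_\zeta\in\Sigma^\zeta$ for real $\zeta<1$ outside $\mathcal Z$. For $\zeta\in\mathcal Z$, the constant term $P_\zeta$ is the mean of $P_z$ over a small circle around $\zeta$, so it lies in $\Sigma^{\zeta+\eps}$ for all $\eps>0$. We also have $\nu\in\Sigma^0$ by Lemma~\ref{l:conv}, and $e_n\in\Sigma^{z_n}$ by Lemmas~\ref{l:S} and~\ref{l:schw}.

\begin{lemma}\label{l:l1}
For every $N>0$,
\[
l_1\equiv\sum_{s_k\ge-N}w_kP_{s_k}+(\M(0)-c_b)\,\nu-\sum_{z_n\ge-N}\M(z_n)\,e_n\mod\Sigma^{-N}.
\]
\end{lemma}

\begin{proof}
Take $\chi\in C_c^\infty([0,t_0))$ equal to $1$ near $0$, and put $w^\flat=\chi w$, $w^\sharp=w-w^\flat$. Let $\M=\M^\flat+\M^\sharp$ be the corresponding splitting, in which $\M^\sharp$ is entire. By Theorem~\ref{t:exact},
\begin{equation}\label{split}
l_1=-c_b\nu+\int_0^1w^\flat(G_0-G_t)\,dt+\M^\sharp(0)\nu-\int_0^1w^\sharp G_t\,dt .
\end{equation}

\emph{Grazing angles.} For $\re z>s$ and any $K$,
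\[
\M^\flat(z)=-\sum_{k<K}\frac{w_k}{2(z-s_k)}\int_0^1\chi'(t)t^{2z-2s_k}dt+\int_0^1\chi(t)\Big(w(t)-\sum_{k<K}w_kt^{-1-2s_k}\Big)t^{2z}dt .
\]
By \eqref{A}, the last integral is holomorphic for $\re z>s_K$. So $\M^\flat$ is meromorphic, with residue $w_k/2$ at $s_k$ and no other poles. Integrating by parts with $t\partial_t$ shows that it decays faster than any power of $|\im z|$, uniformly in vertical strips.

Fix $\zeta\in(s,1)$. Mellin's inversion formula reads $w^\flat(t)=\frac1{2\pi i}\int_{\re z=\zeta}2\M^\flat(z)t^{-1-2z}dz$. By Fubini's theorem and \eqref{P},
\[
\int_0^1w^\flat(G_0-G_t)\,dt=\frac1{2\pi i}\int_{\re z=\zeta}2\M^\flat(z)P_z\,dz .
\]
Choose $N'>N$ such that $[-N',-N)$ contains no $s_k$ and no point of $\mathcal Z$. By Lemma~\ref{l:P} we may move the contour to $\re z=-N'$, and the integral over that line belongs to $\Sigma^{-N'}$.

Suppose that two functions have at most simple poles at a point. The residue of their product there is the residue of the first times the constant term of the second, plus the symmetric expression. In view of \eqref{res}, we obtain
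\begin{equation}\label{flat}
\int_0^1w^\flat(G_0-G_t)\,dt\equiv\sum_{s_k\ge-N}w_kP_{s_k}+\M^\flat(0)\nu-\sum_{z_n\ge-N}\M^\flat(z_n)e_n\mod\Sigma^{-N}.
\end{equation}

\emph{Other angles.} Since $G_t=t^{-\gamma-d}H_{1/t}$, we have
\[
\int_0^1w^\sharp G_t\,dt=\int_{\R^d}e^{ih\cdot\xi}|h|^\gamma S(v,h)\,dh,\qquad S=\int_0^1w^\sharp(t)\,t^{-\gamma-d}S_{1/t}\,dt .
\]
The function $w^\sharp$ is integrable and vanishes near $0$, so $S\in\Sch(\R^{2d})$ by Lemma~\ref{l:S}. As $t^{-\gamma-d-2n}=t^{2z_n}$, the Schwartz function $S-e^{-|h|^2/8}\sum_{n<n_0}\M^\sharp(z_n)E_n$ vanishes to order $2n_0$ at $h=0$. Lemma~\ref{l:schw}, with $n_0$ large, gives
\[
\int_0^1w^\sharp G_t\,dt\equiv\sum_{z_n\ge-N}\M^\sharp(z_n)e_n\mod\Sigma^{-N}.
\]
We insert this and \eqref{flat} in \eqref{split}.
\end{proof}

The behaviour of the principal term at large velocities is given by the next lemma. In it, $\eta=T_v\xi=(\eta_1,\eta')$ is written in an orthonormal basis whose first vector is $\hat v=v/|v|$.

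\begin{lemma}\label{l:far}
As $|v|\to\infty$, uniformly in $\xi$,
\[
P_s(v,\xi)=(1+o(1))\,|v|^{\gamma+2s}\,\Pi(\eta)=(1+o(1))\,|v|^\gamma\,\Psi\big(\sqrt{|v|^2+4|\xi|^2},|v\wedge\xi|\big).
\]
\end{lemma}

\begin{proof}
By \eqref{P} and \eqref{Psi},
\begin{equation}\label{Ps}
P_s(v,\xi)=\int_{\R^d}|u|^\gamma\,\Psi(|u|,|u\wedge\xi|)\,\mu(v+u)\,du .
\end{equation}
Put $u=x-v$ with $x=(x_1,x')$. Since $\Psi(|u|,|u\wedge\xi|)\le C|u|^{2s}\jp v^{2s}\jp\eta^{2s}$, the region $|x|>|v|/2$ contributes $O(|v|^{-M}\jp\eta^{2s})$ for every $M$.

Let $|x|\le|v|/2$. As $\xi=(\jp v\eta_1,\eta')$,
\[
\frac{|u|}{|v|}=1+O\Big(\frac{|x|}{|v|}\Big),\qquad\frac{u\wedge\xi}{|v|}=-\hat v\wedge(\eta'+\eta_1x')+O\Big(\frac{\jp x|\eta|}{|v|}\Big).
\]
Thus the two points $(|v|\jp\eta)^{-1}(|u|,|u\wedge\xi|)$ and $\jp\eta^{-1}(1,|\eta'+\eta_1x'|)$ are $O(\jp x)$, and they differ by $O(\jp x/|v|)$. The function $\Psi$ is homogeneous, and uniformly continuous on compact sets. Dominated convergence therefore gives, uniformly in $\eta$,
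\[
|v|^{-\gamma-2s}P_s=\int_{\R^d}\Psi(1,|\eta'+\eta_1x'|)\,\mu(x)\,dx+o(1)\jp\eta^{2s}.
\]
Writing $J$ as a spherical mean, we find $\int J(t|\eta'+\eta_1x'|)\mu(x)\,dx=e^{-t^2\eta_1^2/2}J(t|\eta'|)$. So the integral equals $\Pi(\eta)$, which is $\approx\jp\eta^{2s}$. This proves the first formula.

The second follows from the homogeneity and continuity of $\Psi$, because $|v\wedge\xi|=|v||\eta'|$ and $\sqrt{|v|^2+4|\xi|^2}=|v|\sqrt{1+4\eta_1^2}+O(|\eta|)$.
\end{proof}

\subsection{Study of the linearized operator $\LL_2$}\label{s:L2}

\begin{lemma}\label{l:l2}
For every $n_0\ge1$, we have $l_2\equiv-c_be_0-\sum_{1\le n<n_0}\M(n)e_n\mod\Sigma^{z_{n_0}}$.
\end{lemma}

\begin{proof}
Since $H_0=e_0$, Theorem~\ref{t:exact} gives
\[
l_2=-c_be_0-\int_{\R^d}e^{ih\cdot\xi}|h|^\gamma S(v,h)\,dh,\qquad S=\int_0^1w(t)(S_t-S_0)\,dt .
\]
By Lemma~\ref{l:S}, $S_t-S_0=O(t^2)$ in $\Sch(\R^{2d})$, so the last integral converges in that space. The Schwartz function $S-e^{-|h|^2/8}\sum_{1\le n<n_0}\M(n)E_n$ vanishes to order $2n_0$ at $h=0$, and Lemma~\ref{l:schw} applies.
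\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The expansion \eqref{main} is the sum of those in Lemmas~\ref{l:l1} and~\ref{l:l2}. The orders of its terms and the ellipticity of $P_s$ were obtained in Lemma~\ref{l:P} and the lines after it. Every term other than $w_0P_s$ has order less than $s$, which gives $l\in\Sigma^s$ and \eqref{ell}. Finally, \eqref{far} follows from \eqref{ell} and Lemma~\ref{l:far}.
\end{proof}

\subsection{Proof of the spectral results}\label{s:spec}
We now prove Theorem~\ref{t:spec}, using the facts (C1) and (C2) recalled in Section~\ref{s:weyl}. Put
\[
m=\jp v^\gamma\Lambda^{2s}=\jp v^{\gamma+2s}\jp\eta^{2s},\qquad\delta=\min(1/2,\,2s-2s').
\]
Since $m\le\Lambda^{|\gamma|+2s}$, there is $\eps\in(0,1)$ such that
\begin{equation}\label{small}
\Lambda^{-\delta}m\le m^{1-\eps}\le\lambda^{-\eps}(m+\lambda)\qquad\text{for all }\lambda>0 .
\end{equation}

\subsubsection{A parametrix}
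By \eqref{ell}, $l\approx m$ outside a compact set. For large $\lambda$ we therefore have $l+\lambda\approx m+\lambda$, uniformly in $\lambda$. The weights $m+\lambda$ are uniformly admissible, and $(l+\lambda)^k$ is bounded in $S((m+\lambda)^k,g)$ for each $k\in\mathbb Z$. Write
\[
(l+\lambda)\sharp(l+\lambda)^{-k}=(l+\lambda)^{1-k}+r_k,\qquad r_k=l\sharp(l+\lambda)^{-k}-l\,(l+\lambda)^{-k}.
\]
By (C1), $r_k$ is bounded in $S(\Lambda^{-1/2}m(m+\lambda)^{-k},g)$. By \eqref{small}, $\lambda^\eps r_k$ is then bounded in $S((m+\lambda)^{1-k},g)$. Summing over $k$, we get
\[
(l+\lambda)^{\sharp n}\sharp(l+\lambda)^{-n}=1+\sum_{k=1}^n(l+\lambda)^{\sharp(k-1)}\sharp r_k .
\]
With $B_n=((l+\lambda)^{-n})^w$, (C1) and (C2) yield
\begin{equation}\label{par}
(\LL+\lambda)^nB_n=1+\mathcal R_n\quad\text{on }\Sch(\R^d),\qquad\|\mathcal R_n\|_{L^2\to L^2}\le C_n\lambda^{-\eps}.
\end{equation}
The case $n=1$ shows that $(\LL+\lambda)\Sch(\R^d)$ is dense in $L^2$ for large $\lambda$. As $\LL$ is symmetric and non-negative, it is essentially self-adjoint. We keep the notation $\LL$ for its closure. Then $B_n=(\LL+\lambda)^{-n}(1+\mathcal R_n)$ on $L^2$.

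\subsubsection{The Weyl law}
Let $\gamma+2s>0$. Then $m$ is bounded below by a positive power of $\Lambda$. For $n$ large, $B_n$ is therefore a Hilbert--Schmidt operator, with squared norm $(2\pi)^{-d}\int(l+\lambda)^{-2n}$. By \eqref{par}, $(\LL+\lambda)^{-n}$ is Hilbert--Schmidt too, so the spectrum is discrete. The ratio of the two Hilbert--Schmidt norms is $1+O(\lambda^{-\eps})$.

By \eqref{ell} and \eqref{small}, $l+\lambda=(1+O(\lambda^{-\eps}))(w_0P_s+\lambda)$. Setting $V(\lambda)=\vol\{w_0P_s\le\lambda\}$, we conclude that
\begin{equation}\label{stieltjes}
\int\frac{d\mathcal N(x)}{(x+\lambda)^{2n}}\sim\frac1{(2\pi)^d}\int\frac{dV(x)}{(x+\lambda)^{2n}}\qquad\text{as }\lambda\to\infty .
\end{equation}
We use Karamata's theorem for Stieltjes transforms \cite[Theorem 1.7.4]{BGT}. Let $U$ be non-decreasing and zero on $(-\infty,0)$, let $L$ be slowly varying, and let $0<\rho<k$. The theorem states that
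\[
U(\lambda)\sim\lambda^\rho L(\lambda)\iff\int\frac{dU(x)}{(x+\lambda)^k}\sim\frac{\Gamma(\rho+1)\Gamma(k-\rho)}{\Gamma(k)}\lambda^{\rho-k}L(\lambda).
\]
Because of \eqref{stieltjes}, it is enough to prove the stated asymptotics for $V$. Recall that $d\xi=\jp v\,d\eta$.

Suppose first that $\gamma>2s/d$. We have $\lambda^{-d/2s}V(w_0\lambda)=\vol\{\lambda^{-1}P_s(v,\lambda^{1/2s}\xi)\le1\}$. By \eqref{Ps}, the function in braces tends pointwise to $p_\infty$. The set $\{p_\infty=1\}$ is negligible, by homogeneity in $\xi$. By ellipticity, all the sets in braces lie in a fixed set $\{\jp v^{\gamma+2s}|\eta|^{2s}\le C\}$, whose volume is
\[
C'\int_{\R^d}\jp v^{1-\frac{d(\gamma+2s)}{2s}}dv<\infty .
\]
Dominated convergence gives the limit $C_+$.

Suppose now that $\gamma\le2s/d$, and put $\rho=\frac{d+1}{\gamma+2s}\ge\frac d{2s}$. For fixed $r_0$, the region $|v|\le r_0$ contributes $O(\lambda^{d/2s})$ to $V$, which is negligible. For $|v|>r_0$, Lemma~\ref{l:far} lets us replace $P_s$ by $|v|^{\gamma+2s}\Pi(\eta)$ and $\jp v$ by $|v|$, up to factors that tend to $1$ as $r_0\to\infty$. So it suffices to find the asymptotics, for fixed $r_0$, of
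\[
\int_{|v|>r_0}|v|\,\vol\{\eta:|v|^{\gamma+2s}\Pi(\eta)\le\lambda\}\,dv=\frac{|\Sp^{d-1}|}{d+1}\int_{\R^d}\big(\lambda^\rho\,\Pi(\eta)^{-\rho}-r_0^{d+1}\big)_+d\eta .
\]
If $\gamma<2s/d$, then $2s\rho>d$ and $\Pi^{-\rho}$ is integrable. By monotone convergence, this quantity is equivalent to $C_-\lambda^\rho$.

If $\gamma=2s/d$, then $2s\rho=d$. The support of the integrand lies between two balls with radii $\approx\lambda^{1/2s}$, so the term $r_0^{d+1}$ contributes $O(\lambda^\rho)$. Moreover $\Pi(r\omega)\sim r^{2s}\Psi(2|\omega_1|,|\omega'|)$ as $r\to\infty$, uniformly in $\omega\in\Sp^{d-1}$. Polar coordinates give the equivalent $C_0\lambda^\rho\log\lambda$. This proves (i).

\subsubsection{The essential spectrum}
Let $\gamma+2s\le0$. We first show that no $\tau<\lambda_*$ belongs to the essential spectrum. As $\LL\ge0$, we may assume $\gamma+2s=0$, so that $m=\jp\eta^{2s}\ge1$. We have $\Pi\ge\Psi(1,0)=\lambda_*/w_0$. By \eqref{ell} and Lemma~\ref{l:far}, the lower limit of $l$ at infinity is therefore at least $\lambda_*$. Hence $l-\tau\approx m$ outside a compact set.

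Choose $a\in S(m^{-1},g)$ equal to $(l-\tau)^{-1}$ outside a compact set. Then $a\sharp(l-\tau)-1\in S(\Lambda^{-1/2},g)$. By (C2), $a^w$ is bounded and $a^w(\LL-\tau)$ is the identity plus a compact operator. So there is no singular Weyl sequence at $\tau$.

Now let $\tau>\lambda_*$, and put $v_n=(n,0,\dots,0)$. By \eqref{far}, $l(v_n,0)\to\lambda_*$. For fixed $n$, $l(v_n,\xi)\to\infty$ as $|\xi|\to\infty$. For large $n$ there is thus a point $X_n=(v_n,\xi_n)$ with $\xi_n\perp v_n$ and $l(X_n)=\tau$. In particular $m(X_n)\approx1$. At this point $\Lambda=\jp{v_n}\jp{\xi_n}$, and therefore
\[
g_{X_n}\le C\big(n^{-1}|dv|^2+|d\xi|^2\big)=Cn^{-1/2}\,\Gamma_n,\qquad\Gamma_n=n^{-1/2}|dv|^2+n^{1/2}|d\xi|^2 .
\]
Let $f_n$ be the normalized multiple of $e^{iv\cdot\xi_n}e^{-|v-v_n|^2/(2\sqrt n)}$. This sequence tends weakly to $0$, and its Wigner function is $\pi^{-d}e^{-\Gamma_n(X-X_n)}$. Hence
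\[
\|(\LL-\tau)f_n\|^2=\pi^{-d}\int_{\R^{2d}}\big((l-\tau)^2+r\big)\,e^{-\Gamma_n(X-X_n)}dX,
\]
where $r=l\sharp l-l^2\in S(\Lambda^{-1/2}m^2,g)$.

On the set $\Gamma_n(X-X_n)\le n^{1/4}$ we have $g_{X_n}(X-X_n)\le Cn^{-1/4}$. Since $g$ varies slowly and $l\in S(m,g)$, the bracket is $O(n^{-1/4})$ there. Outside this set it is $O(\jp{X-X_n}^M)$ for some $M$, by the bounds on the weights in Section~\ref{s:weyl}, and the Gaussian factor makes this contribution tend to $0$. So $(f_n)$ is a singular Weyl sequence at $\tau$. The essential spectrum being closed, (ii) is proved.\qed

\section{Appendix}

\subsection{Fourier transforms of singular kernels}
The first lemma is standard. We include the proof because the dependence on the constants matters above.

\begin{lemma}\label{l:four}
Let $\kappa<2$, $\kappa\ne0$. Let $k\in C^\infty(\R^d\setminus\{0\})$ satisfy, for all $\beta$ and $N$,
\[
|\partial^\beta k(y)|\le C_{\beta N}|y|^{-d-\kappa-|\beta|}\jp y^{-N}.
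\]
Put $F(\eta)=\int e^{iy\cdot\eta}k(y)\,dy$ if $\kappa<0$, and $F(\eta)=\int(1-\cos y\cdot\eta)k(y)\,dy$ if $\kappa>0$. Then $|\partial^\beta F(\eta)|\le C'_\beta\jp\eta^{\kappa-|\beta|}$, where $C'_\beta$ is bounded by a multiple of the sum of finitely many $C_{\alpha N}$.
\end{lemma}

\begin{proof}
A dyadic partition of unity gives $k(y)=k_\infty(y)+\sum_{n\ge0}2^{n(d+\kappa)}k_n(2^ny)$. Here $k_\infty\in\Sch$, and the $k_n$ form a bounded family of smooth functions supported in $\frac12\le|y|\le2$. Accordingly $F(\eta)=F_\infty(\eta)+\sum_n2^{n\kappa}F_n(2^{-n}\eta)$, and $F_\infty$ satisfies the claim.

If $\kappa<0$, or if $|\beta|\ge2$, then $|\partial^\beta F_n(\eta)|\le C\jp\eta^{-N}$ for all $N$. As $\kappa-|\beta|<0$, we have
\[
\sum_{n\ge0}2^{n(\kappa-|\beta|)}\jp{2^{-n}\eta}^{-N}\le C\jp\eta^{\kappa-|\beta|}
\]
for $N$ large. If $0<\kappa<2$ and $|\beta|\le1$, we use instead $|F_n(\eta)|\le C\min(1,|\eta|^2)$ and $|\nabla F_n(\eta)|\le C|\eta|\jp\eta^{-N}$. Summing separately over $2^n\le\jp\eta$ and $2^n>\jp\eta$ gives the result.
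\end{proof}

\begin{lemma}\label{l:schw}
Let $n\ge0$, and let $S\in\Sch(\R^{2d})$ satisfy $\partial_h^\beta S(v,0)=0$ for $|\beta|<2n$. Then $a(v,\xi)=\int e^{ih\cdot\xi}|h|^\gamma S(v,h)\,dh$ belongs to $\Sigma^{z_n}$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{l:four}, with $\kappa=2z_n<0$, to $\jp v^N|h|^\gamma\partial_v^\alpha S$. For all $\alpha,\beta,N$, this gives
\[
|\partial_v^\alpha\partial_\xi^\beta a|\le C\jp v^{-N}\jp\xi^{2z_n-|\beta|}.
\]
The matrix $T_v^{-1}$ and its derivatives grow polynomially, and $\jp\eta\le\jp\xi\le\jp v\jp\eta$. So $a(v,T_v^{-1}\eta)$ satisfies the same bounds with $\eta$ in place of $\xi$.
\end{proof}

\subsection{Gaussian averages of powers}

\begin{lemma}\label{l:conv}
In dimension $n\ge1$, the function
\[
I_p(x)=R_p(|x|^2)=\int_{\R^n}|y|^pe^{-|x+y|^2/2}dy,\qquad\re p>-n,
\]
extends meromorphically to $p\in\mathbb C$, with poles among $-n,-n-2,\dots$ If $\re p$ stays bounded and $p$ stays at a positive distance from these points, then for $x\in\R^n$ and $\varrho\ge0$
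\[
|\partial^\alpha I_p(x)|\le C_\alpha\jp p^{|\alpha|}\jp x^{\re p-|\alpha|},\qquad|R_p^{(k)}(\varrho)|\le C_k\jp p^{2k}(1+\varrho)^{\frac12\re p-k}.
\]
For real $p>-n$, we have $I_p(x)\approx\jp x^p$.
\end{lemma}

\begin{proof}
Let $\chi\in C_c^\infty([0,\infty))$ equal $1$ near $0$. The derivatives of $(1-\chi(|y|))|y|^p$ are $O(\jp p^{|\alpha|}\jp y^{\re p-|\alpha|})$. By Peetre's inequality, the same holds after convolution with the Gaussian. The remaining part of $I_p$ is
\[
\int_0^\infty\chi(a)a^{p+n-1}\phi(x,a)\,da,\qquad\phi(x,a)=\int_{\Sp^{n-1}}e^{-|x+a\omega|^2/2}d\omega .
\]
The function $\phi$ is smooth and even in $a$, with values in $\Sch(\R^n_x)$. Subtract its Taylor polynomial at $a=0$, and use
\[
\int_0^\infty\chi(a)a^{p+n-1+2j}da=-\frac1{p+n+2j}\int_0^\infty\chi'(a)a^{p+n+2j}da .
\]
This continues the remaining part meromorphically, and shows that it is bounded in $\Sch(\R^n)$ for the values of $p$ considered.

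Next, $f(r)=R_p(r^2)=I_p(r,0,\dots,0)$ is smooth and even, and $R_p^{(k)}(r^2)=(\frac1{2r}\partial_r)^kf(r)$. For $r\ge1$ the bound on $R_p^{(k)}$ follows directly. For $r\le1$ we iterate the identity $f'(r)/r=\int_0^1f''(\tau r)\,d\tau$. For real $p>-n$, the lower bound follows from the positivity of $I_p$ and, for large $x$, from restricting the integral to $|x+y|\le1$.
\end{proof}

\subsection{On the Weyl calculus}\label{s:weyl}
For $a\in\Sch'(\R^{2d})$ and $f,\varphi\in\Sch(\R^d)$, the operator $a^w$ is defined by $(a^wf,\varphi)=\int a\,\mathscr W(f,\varphi)\,dv\,d\xi$. The Wigner function $\mathscr W(f,\varphi)\in\Sch(\R^{2d})$ is characterized by
\begin{equation}\label{wig}
\int_{\R^d}e^{ih\cdot\xi}\,\mathscr W(f,\varphi)(v,\xi)\,d\xi=f\big(v+\tfrac h2\big)\overline{\varphi\big(v-\tfrac h2\big)} .
\end{equation}
We write $a_1^wa_2^w=(a_1\sharp a_2)^w$.

Let $g$ be a metric on $\R^{2d}$, and let $g_X^\sigma(Y)=\sup_Z\sigma(Y,Z)^2/g_X(Z)$, where $\sigma$ is now the symplectic form. The metric is \emph{slowly varying} if $g_{X+Y}\approx g_X$ whenever $g_X(Y)$ is small. It is \emph{temperate} if $g_{X+Y}$ and $g_X$ are always comparable up to a factor $C(1+g^\sigma_X(Y))^M$. A positive weight $m$ is \emph{admissible} if it has the same two properties. The class $S(m,g)$ consists of the smooth functions $a$ such that
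\[
|a^{(k)}(X)(Y_1,\dots,Y_k)|\le C_k\,m(X)\prod_{j=1}^kg_X(Y_j)^{1/2}\qquad\text{for all }k\ge0 .
\]
Suppose that $g$ is slowly varying and temperate, and that $g\le C\Lambda^{-1}g^\sigma$. For admissible weights, we then have the following facts \cite[Theorems 18.5.4, 18.6.2, 18.6.3 and 18.6.6]{Ho}.
\begin{itemize}
\item[(C1)] If $a_j\in S(m_j,g)$, then $a_1\sharp a_2\in S(m_1m_2,g)$ and $a_1\sharp a_2-a_1a_2\in S(\Lambda^{-1/2}m_1m_2,g)$.
\item[(C2)] If $a\in S(m,g)$, then $a^w$ preserves $\Sch(\R^d)$. It is bounded on $L^2$ if $m$ is bounded, and compact if $m$ tends to $0$ at infinity.
\end{itemize}
Each bound depends only on finitely many seminorms and on the constants in the above definitions.

\begin{proof}[Proof of Proposition~\ref{p:metric}]
Put $\Omega(X)=v\wedge\xi$ for $X=(v,\xi)$, and write $Y=(Y_v,Y_\xi)$. Since $\Omega$ is quadratic,
\begin{equation}\label{quad}
\begin{gathered}
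\Omega(X+Y)=\Omega(X)+d\Omega_X(Y)+\Omega(Y),\\
|d\Omega_{X+Y}(Z)-d\Omega_X(Z)|\le|Y_v||Z_\xi|+|Y_\xi||Z_v| .
\end{gathered}
\end{equation}
By the definition of $g$, with $\Lambda=\Lambda(X)$,
\begin{equation}\label{prod}
|Y_v||Z_\xi|\le\Lambda\,g_X(Y)^{1/2}g_X(Z)^{1/2}.
\end{equation}

\emph{Slow variation.} Let $g_X(Y)\le\eps^2\le1$. Then $|Y_v|\le\eps\jp v$ and $|Y_\xi|\le\eps\Lambda$. By \eqref{quad} and \eqref{prod}, $|\Omega(X+Y)-\Omega(X)|\le2\eps\Lambda$. So $\jp v$ and $\Lambda$ change by factors $1+O(\eps)$ between $X$ and $X+Y$. Also $|d\Omega_{X+Y}(Z)-d\Omega_X(Z)|\le2\eps\Lambda g_X(Z)^{1/2}$. Thus $g_{X+Y}\approx g_X$ for small $\eps$.

\emph{Temperance.} We have $|d\Omega_X(Y)|\le2\Lambda|Y|$. Hence $g_X(Y)\le C|Y|^2$, and so $g_X^\sigma(Y)\ge|Y|^2/C$. By \eqref{quad}, $\jp v$ and $\Lambda$ change at most by a factor $C\jp Y^2$ between $X$ and $X+Y$. Moreover $|d\Omega_{X+Y}(Z)-d\Omega_X(Z)|\le2|Y|\Lambda g_X(Z)^{1/2}$. It follows that $g_{X+Y}\le C\jp Y^Mg_X$, and likewise with $X$ and $X+Y$ exchanged. So $g$ is temperate, and the powers of $\jp v$ and $\Lambda$ are admissible.

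\emph{The gain.} At a fixed point $X$, we have $g=\sum_i\ell_i^2$. The linear forms $\ell_i$ are the components of $\jp v^{-1/2}dv$, $\jp v^{1/2}\Lambda^{-1}d\xi$ and $\Lambda^{-1}d\Omega_X$. Write $\ell_i=\sigma(Z_i,\cdot)$. Then $\ell_i^2\le g(Z_i)\,g^\sigma$ and $g(Z_i)=\sum_j\{\ell_i,\ell_j\}^2$, where the braces denote Poisson brackets. Therefore
\[
g\le\Big(\sum_{i,j}\{\ell_i,\ell_j\}^2\Big)g^\sigma .
\]
The components of $\Omega$ are the angular momenta, so componentwise
\[
\{\xi,v\}=O(1),\quad\{\Omega,v\}=O(|v|),\quad\{\Omega,\xi\}=O(|\xi|),\quad\{\Omega,\Omega\}=O(|\Omega|).
\]
All the brackets $\{\ell_i,\ell_j\}$ are thus $O(\jp v^{1/2}/\Lambda)$, which gives $g\le C\jp v\Lambda^{-2}g^\sigma$.

\emph{The inclusion.} Any function of $v$ satisfying $\partial^\alpha a=O(\jp v^{k-|\alpha|})$ for all $\alpha$ lies in $S(\jp v^k,g)$. The components of $\xi$ and $\Omega$ lie in $S(\Lambda,g)$; for the second derivatives of $\Omega$, this is \eqref{prod}. By \eqref{T},
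\[
\eta_j=\frac1{\jp v}\Big(\xi_j+\sum_i\frac{v_i}{1+\jp v}\,(v_i\xi_j-v_j\xi_i)\Big).
\]
So $\eta_j\in S(\Lambda/\jp v,g)=S(\jp\eta,g)$, while $v_j\in S(\jp v,g)$. If $A$ satisfies \eqref{Sigma}, the chain rule now shows that $A(v,\eta)\in S(\jp v^{\gamma+2\zeta}\jp\eta^{2\zeta},g)=S(\jp v^\gamma\Lambda^{2\zeta},g)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Al} R. Alexandre, \emph{Remarks on 3D Boltzmann linear equation without cutoff}, Transport Theory Statist. Phys. 28 (1999), 433--473.
\bibitem{AHL} R. Alexandre, F. H\'erau, W.-X. Li, \emph{Global hypoelliptic and symbolic estimates for the linearized Boltzmann operator without angular cutoff}, J. Math. Pures Appl. 126 (2019), 1--71; arXiv:1212.4632.
\bibitem{AMUXY} R. Alexandre, Y. Morimoto, S. Ukai, C.-J. Xu, T. Yang, \emph{The Boltzmann equation without angular cutoff in the whole space: I, Global existence for soft potential}, J. Funct. Anal. 262 (2012), 915--1010.
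\bibitem{BGT} N. H. Bingham, C. M. Goldie, J. L. Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.
\bibitem{Ce} C. Cercignani, \emph{The Boltzmann Equation and Its Applications}, Springer, 1988.
\bibitem{De} D. Deng, \emph{Dissipation and semigroup on $H^k_n$: non-cutoff linearized Boltzmann operator with soft potential}, arXiv:1905.07993.
\bibitem{DS} D. Deng, S. Sakamoto, \emph{Uniqueness and zeroth-order analysis of weak solutions to the non-cutoff Boltzmann equation}, arXiv:2602.15601.
\bibitem{Gr} H. Grad, \emph{Asymptotic theory of the Boltzmann equation, II}, in Rarefied Gas Dynamics, Vol. I, Academic Press, 1963, 26--59.
\bibitem{GS} P. T. Gressman, R. M. Strain, \emph{Global classical solutions of the Boltzmann equation without angular cut-off}, J. Amer. Math. Soc. 24 (2011), 771--847.
\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III}, Springer, 1985.
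\bibitem{IS} C. Imbert, L. Silvestre, \emph{Global regularity estimates for the Boltzmann equation without cut-off}, J. Amer. Math. Soc. 35 (2022), 625--703.
\bibitem{Kl} M. Klaus, \emph{Boltzmann collision operator without cut-off}, Helv. Phys. Acta 50 (1977), 893--903.
\bibitem{LMPX1} N. Lerner, Y. Morimoto, K. Pravda-Starov, C.-J. Xu, \emph{Spectral and phase space analysis of the linearized non-cutoff Kac collision operator}, J. Math. Pures Appl. 100 (2013), 832--867; arXiv:1111.0423.
\bibitem{LMPX2} N. Lerner, Y. Morimoto, K. Pravda-Starov, C.-J. Xu, \emph{Phase space analysis and functional calculus for the linearized Landau and Boltzmann operators}, Kinet. Relat. Models 6 (2013), 625--648; arXiv:1205.3688.
\bibitem{MS} C. Mouhot, R. M. Strain, \emph{Spectral gap and coercivity estimates for linearized Boltzmann collision operators without angular cutoff}, J. Math. Pures Appl. 87 (2007), 515--535.
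\bibitem{Pao} Y.-P. Pao, \emph{Boltzmann collision operator with inverse-power intermolecular potentials, I and II}, Comm. Pure Appl. Math. 27 (1974), 407--428 and 559--581.
\bibitem{WU} C. S. Wang Chang, G. E. Uhlenbeck, \emph{On the propagation of sound in monatomic gases}, University of Michigan, 1952; reprinted in Studies in Statistical Mechanics V, North-Holland, 1970.
\end{thebibliography}

\end{document}
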